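# Exact lifespan asymptotics for semilinear heat equations with Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Torebek proved that the lifespan of $u_t-\mathcal Lu=h(t)u^p$, $u(0)=\varepsilon u_0$, satisfies $H(T_\varepsilon)\asymp\varepsilon^{1-p}$, where $H$ is a weighted primitive of $h$. We find the optimal constants in this law for arbitrary $h$, and show that it becomes a limit when $H$ is regularly varying. At the critical exponent we obtain an asymptotic equivalent of the lifespan itself, $T_\varepsilon\sim C\varepsilon^{\gamma}\exp(A\varepsilon^{1-p})$, with explicit $A$ and $\gamma$. We also prove a two-sided law for general nonlinearities. The results cover homogeneous Hörmander sums of squares, the Kolmogorov operator and fractional Laplacians.

## 1. Introduction

Let $T_\varepsilon$ be the lifespan of the mild solution of
$$u_t-\mathcal Lu=h(t)f(u)\quad\text{in }(0,T)\times\mathbb R^n,\qquad u(0)=\varepsilon u_0. \tag{1}$$
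Throughout, $0\le h\in L^1_{\rm loc}([0,\infty))$, $0\le u_0\in L^1\cap L^\infty$ and $u_0\not\equiv0$. Except in Theorem C, $f(u)=u^p$ with $p>1$.

### 1.1. The best previous results

Let $\mathcal L=\sum X_j^2$ be a homogeneous Hörmander sum of squares of homogeneous dimension $q$. Put $d=q/2$ and
$$\alpha=d(p-1),\qquad H(T)=\int_0^Th(t)(1+t)^{-\alpha}\,dt .$$
Ruzhansky and Torebek [RT, Theorem 1.2] proved that small data are global if $H(\infty)<\infty$, and that otherwise
$$c\,\varepsilon^{1-p}\le H(T_\varepsilon)\le C\,\varepsilon^{1-p}\qquad\text{for small }\varepsilon. \tag{2}$$
They leave open the sharp constants (Remark 1.4), the upper bound for Kolmogorov operators (after Proposition 1.8), and the sharp upper bound for general $f$ (Section 5).

For $h\equiv1$ and the Fujita exponent $p=1+1/d$, (2) reads
$$\exp(c\varepsilon^{1-p})\le T_\varepsilon\le\exp(C\varepsilon^{1-p}).$$
This is due to Lee and Ni [LN] for the Laplacian and to Georgiev and Palmieri [GP] on the Heisenberg group. The recent variants [T, FM] also leave the constant in the exponent undetermined. I know of no earlier determination of this constant, even for the Laplacian.

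For the Laplacian with $h\equiv1$ and $p<1+2/n$, precise asymptotics come from Dickstein's rescaling method [D], and Tayachi and Weissler [TW] give an explicit upper constant. For general $h(t)f(u)$, criteria for blow-up and global existence are in [MP, CFL] and, on metric graphs, in [MG]. Chen and Girardi [CG] obtain lifespan estimates for related evolution equations when $f$ is a critical power times a modulus of continuity.

### 1.2. Setting

Fix $d_1,\dots,d_n>0$ and put
$$D_Lx=(L^{d_i}x_i)_i,\qquad d=\sum_i d_i,\qquad N(x)=\max_i|x_i|^{1/d_i}.$$
We assume that $P_t=e^{t\mathcal L}$ is given by $P_t\psi(x)=\int\Gamma_t(x,y)\psi(y)\,dy$, where $\Gamma$ is positive and continuous on $(0,\infty)\times\mathbb R^{2n}$, and that the following hold.

- **(K1)** $\Gamma$ satisfies the Chapman–Kolmogorov identity, $\int\Gamma_t(x,y)\,dy=\int\Gamma_t(x,y)\,dx=1$, and $P_t$ is strongly continuous on $L^1$.
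- **(K2)** $\Gamma_{Lt}(D_Lx,D_Ly)=L^{-d}\Gamma_t(x,y)$, and $\Gamma_1$ is bounded.
- **(K3)** For some $\beta_0>0$, $\int\Gamma_1(x,y)N(x)^{\beta_0}dx\le C(1+N(y)^{\beta_0})$.

Symmetry is not assumed, and (K3) is used only in Theorem B.

Every operator in [RT] is covered, with $d_i$ equal to half the dilation weights, so that $d=q/2$. The scaling identity is [BB, Theorem 1.4(iii)], and is classical on Carnot groups. The remaining properties in (K1)–(K2) come from [BB, BBr] and are collected in [RT, §2.1]. Condition (K3) holds with $\beta_0=1/2$ by the triangle inequality. Indeed, $N^{1/2}$ is comparable to the control distance $d_X(0,\cdot)$ by homogeneity, and $\sup_y\int\Gamma_1(x,y)d_X(x,y)\,dx<\infty$ by [RT, Lemma 2.5(ii)].

The assumptions also hold for the Gaussian kernel of the Kolmogorov operator $\Delta_v+v\cdot\nabla_y$ on $\mathbb R^{2m}$, with weights $1/2$, $3/2$ and $d=2m$. They hold for the stable kernel of $-(-\Delta)^s$, $0<s<1$, with $d=n/(2s)$ and any $\beta_0<1$.

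We define $\alpha$ and $H$ as above, and write
$$G=\Gamma_1(\cdot,0),\qquad a=\int G^p,\qquad M=\int u_0,\qquad \phi=u_0/M,\qquad \lambda_\varepsilon=(\varepsilon M)^{p-1}.$$

### 1.3. New results

**Theorem A (optimal constants).** *Let $H(\infty)=\infty$. Then $T_\varepsilon<\infty$ for all $\varepsilon>0$, and $Q(\varepsilon)=(p-1)(\varepsilon M)^{p-1}H(T_\varepsilon)$ has the following properties.*

*(i) For every such $h$,*
$$\|G\|_\infty^{1-p}\le\liminf_{\varepsilon\to0}Q(\varepsilon)\le\limsup_{\varepsilon\to0}Q(\varepsilon)\le\|G\|_p^{-p}.$$

*(ii) Suppose that for some $\rho\in[0,\infty]$ and all $r>1$, $H(rT)/H(T)\to r^\rho$ as $T\to\infty$. Then $Q(\varepsilon)$ converges to a number $\kappa_\rho$ depending only on $\Gamma$, $p$ and $\rho$. Moreover $\kappa_0=\|G\|_p^{-p}$ and $\kappa_\infty=\|G\|_\infty^{1-p}$.*

*(iii) For each $u_0$ there is a single $h$ for which both outer inequalities in (i) are equalities.*

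For the Laplacian the two constants are $(4\pi)^\alpha$ and $(4\pi)^\alpha p^{n/2}$. When $h\equiv1$ and $\alpha<1$, the upper constant of [TW] is $(4\pi)^\alpha/(1-\alpha)$ in this normalization. Ours is smaller, since $p^{n/2}<e^\alpha<1/(1-\alpha)$. In that classical case the existence of the limit in (ii) is not claimed as new.

In the critical case Theorem A gives the leading term of $\log T_\varepsilon$. The next theorem determines $\log T_\varepsilon$ up to $o(1)$.

**Theorem B (the critical lifespan).** *Let $p>1$ and $h(t)=(1+t)^{\alpha-1}$. This includes $h\equiv1$ with $p=1+1/d$. There is $C_*\in(0,\infty)$, depending only on $\Gamma$ and $p$, with the following property. If $\int|x|^\beta u_0\,dx<\infty$ for some $\beta>0$, then as $\varepsilon\to0$,*
$$T_\varepsilon=(C_*+o(1))\;e^{-J/a}\,(\varepsilon M)^{\gamma}\,\exp\Big(\frac{(\varepsilon M)^{1-p}}{(p-1)a}\Big),\qquad \gamma=\frac{pb}{a^2}.$$
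*Here $J$ and $b$ are the absolutely convergent integrals*
$$J=\int_0^\infty\Big(h(t)\|P_t\phi\|_p^p-\frac a{1+t}\Big)dt,$$
$$b=\int_0^1\Big(\iint G(x)^{p-1}\Gamma_{1-r}(x,D_ry)G(y)^p\,dy\,dx-a^2\Big)\frac{dr}r .$$

For $u_t=\Delta u+u^{1+2/n}$ the constants are (§5.4)
$$\frac1{(p-1)a}=2\pi n\Big(1+\frac2n\Big)^{n/2},\qquad \gamma=\frac{n+2}n\int_0^{4/(n+2)^2}\frac{(1-x)^{-n/2}-1}{x}\,dx. \tag{3}$$
In particular, for $u_t=\Delta u+u^2$ in the plane there is an absolute constant $C$ such that
$$T_\varepsilon\sim C\,(\varepsilon M)^{2\log(4/3)}\exp\Big(\frac{8\pi}{\varepsilon M}+2\iint\phi(x)\phi(y)\log|x-y|\,dx\,dy\Big). \tag{4}$$

**Theorem C (general nonlinearities).** *Let $f\ge0$ be locally Lipschitz on $[0,\infty)$, with $f(0)=0$ and $g(s)=f(s)/s$ nondecreasing. Let $T^{\rm ode}(\theta,z_0)\in(0,\infty]$ be the lifespan of*
$$z'=\theta\,h(t)\,z\,g\big((1+t)^{-d}z\big),\qquad z(0)=z_0. \tag{5}$$
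*For each $\theta\in(0,1)$ there are $C,c_\theta>0$, independent of $f$, $h$ and $\varepsilon$, such that*
$$T^{\rm ode}(1,C\varepsilon)\le T_\varepsilon\le T^{\rm ode}(\theta,c_\theta\varepsilon)\qquad\text{for all }\varepsilon>0 .$$
*If $f(s)/s^r$ is nondecreasing for some $r>1$, then there is $c=c(\Gamma,u_0,r)>0$ such that*
$$T_\varepsilon\le T^{\rm ode}(1,c\varepsilon)\qquad\text{and}\qquad\int_0^{T_\varepsilon}h(t)\,g\big(c\varepsilon(1+t)^{-d}\big)\,dt\le\frac1{r-1}. \tag{6}$$

Theorem C covers the whole class (F) of [RT, §5], without convexity or comparability to a power. The integral bound in (6) is a converse to [RT, Theorem 5.3].

For example, take $h\equiv1$, $p=1+1/d$ and $f(s)=s^p\log^{-\nu}(e+1/s)$. For small $\varepsilon$, (6) gives
$$\int_0^{\log(1+T_\varepsilon)}\big(\log\tfrac1\varepsilon+y\big)^{-\nu}dy\le C\varepsilon^{1-p}.$$
Hence $\log T_\varepsilon\le C\varepsilon^{(1-p)/(1-\nu)}$ if $0<\nu<1$, and $\log\log T_\varepsilon\le C\varepsilon^{1-p}$ if $\nu=1$. These match the lower bounds in [RT, Example 5.4].

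We do not obtain closed forms for $C_*$, or for $\kappa_\rho$ when $0<\rho<\infty$. We do not decide whether $\theta=1$ is allowed in Theorem C for every $f$.

**Sources of the ideas.** Lemma 2 is a parabolic version of the substitution $v\Phi(u/v)$, used for elliptic problems by Brezis and Cabré [BC] and by Grigor'yan and Verbitsky [GV]. The concave truncation in Proposition 3(d) follows [BCMR]. Proposition 3(b),(c), and supersolutions of the form $A(t)P_tu_0$, go back to Weissler [W] and Meier [M]. Separating the mass from a contracting remainder in §5 follows the renormalization method of [BKL]. Convexity of the set of admissible data is familiar from Baras and Pierre [BP]. Section 6 sums over geometric time windows, as [RT] does.

## 2. Preliminaries

Let $E=L^1\cap L^\infty$, with $\|\cdot\|_E=\|\cdot\|_1+\|\cdot\|_\infty$. A mild solution is a nonnegative $u\in C([0,T);L^1)$, locally bounded in $E$, with
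$$u(t)=P_tu(0)+\int_0^th(s)P_{t-s}f(u(s))\,ds .$$
Time integrals are Bochner integrals in $L^1$. Minkowski's inequality also holds for the stronger norms used below, since they are suprema of continuous linear functionals on $L^1$.

We use three standard facts, valid for locally Lipschitz nondecreasing $f$ with $f(0)=0$.

- There is a unique maximal mild solution.
- If its lifespan is finite, it is unbounded in $L^\infty$.
- If $\bar u\ge0$ is locally bounded in $E$ on $[0,T)$ and satisfies the integral equation with "$\ge$" (a *supersolution*), then the lifespan is at least $T$ and $u\le\bar u$.

They follow by contraction, Gronwall's lemma and monotone iteration, as in [RT, §2.2]. Those arguments use only positivity, contractivity on $L^1$ and $L^\infty$, and strong continuity on $L^1$.

Let $S_L\psi=L^d\psi\circ D_L$. By (K2), $S_LP_{Lt}=P_tS_L$. Define $R_L=S_LP_{L-1}$ for $L\ge1$. Then
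$$R_LR_{L'}=R_{LL'},\qquad S_{1+t}P_{t-s}=R_{(1+t)/(1+s)}S_{1+s}. \tag{7}$$
For $L>1$ the kernel of $R_L$ is $k_L(x,y)=\Gamma_{1-1/L}(x,D_{1/L}y)$. We set $k_\infty(x,y)=G(x)$, so that $R_\infty\psi=(\int\psi)\,G$.

**Lemma 1.** *(a) The operators $R_L$, $1\le L\le\infty$, are positive, preserve integrals and fix $G$. They satisfy $\|R_L\|_{E\to E}\le C_0$ with $C_0$ independent of $L$.*

*(b) The map $(L,y)\mapsto k_L(\cdot,y)$ is continuous from $(1,\infty]\times\mathbb R^n$ to $E$. For $\psi\in L^1$, the map $L\mapsto R_L\psi$ is continuous from $(1,\infty]$ to $E$.*

*Proof.* (a) Positivity and preservation of integrals follow from (K1). Also $R_LG=S_L\Gamma_L(\cdot,0)=G$. For $L\le2$ we have $\|R_L\psi\|_\infty\le2^d\|\psi\|_\infty$, and for $L\ge2$ we have $k_L\le2^d\sup\Gamma_1$.

(b) By Scheffé's lemma, $(t,y)\mapsto\Gamma_t(\cdot,y)$ is continuous into $L^1$. It is continuous into $E$, because $\Gamma_t(\cdot,y)=P_\delta\Gamma_{t-\delta}(\cdot,y)$ and $P_\delta:L^1\to E$ is bounded. This gives the first claim, and dominated convergence gives the second. ∎

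Let $f(u)=u^p$. By (7) and $S_L(u^p)=L^{-\alpha}(S_Lu)^p$, the integral equation is equivalent to the following equation for $Z(t)=S_{1+t}u(t)$:
$$Z(t)=R_{1+t}u(0)+\int_0^tR_{(1+t)/(1+s)}Z(s)^p\,dH(s). \tag{8}$$
Moreover,
$$\|P_t\psi\|_p^p=(1+t)^{-\alpha}\|R_{1+t}\psi\|_p^p,\qquad \|P_t\psi\|_\infty^{p-1}=(1+t)^{-\alpha}\|R_{1+t}\psi\|_\infty^{p-1}. \tag{9}$$

## 3. A convexity inequality

Let $u=u_\varepsilon$ solve (1) with $f(u)=u^p$. Put $v(t)=\varepsilon P_tu_0$ and $w=u/v\ge1$, with $w(0)=1$.

**Lemma 2.** *Let $\Phi\in C^1([1,\infty))$ be convex with bounded derivative. For $0<t<T_\varepsilon$,*
$$v(t)\Phi(w(t))\le\Phi(1)v(t)+\int_0^th(s)P_{t-s}\big[\Phi'(w(s))u(s)^p\big]\,ds .$$

*Proof.* Put $z=v\Phi(w)$, so that $|z|\le Cu$. For $0\le r<r'\le t$ we have $u(r')=P_{r'-r}u(r)+I$, where $I=\int_r^{r'}h(s)P_{r'-s}u(s)^p\,ds$. The tangent line inequality at $w(r')$ gives
$$z(r')\le v(r')\,\Phi\Big(\frac{P_{r'-r}u(r)}{v(r')}\Big)+\Phi'(w(r'))\,I .$$
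At a point $x$, the argument of $\Phi$ is the mean of $w(r)$ for the probability measure $\Gamma_{r'-r}(x,y)v(r,y)\,dy/v(r',x)$. By Jensen's inequality,
$$z(r')\le P_{r'-r}z(r)+\Phi'(w(r'))\,I .$$
Iterate this along a partition of $[0,t]$. If $\bar s$ denotes the first partition point after $s$, then
$$z(t)\le\Phi(1)v(t)+\int_0^th(s)P_{t-\bar s}\big[\Phi'(w(\bar s))\,P_{\bar s-s}u(s)^p\big]\,ds .$$

Fix $s\in(0,t)$ and let the mesh tend to zero. Then $u(\bar s)\to u(s)$ and $v(\bar s)\to v(s)$ in $L^1$, and $v(s)>0$. Hence $\Phi'(w(\bar s))\to\Phi'(w(s))$ boundedly and locally in measure. Also $P_{\bar s-s}u(s)^p\to u(s)^p$ in $L^1$. So the bracket converges in $L^1$ to $\Phi'(w(s))u(s)^p$. Its $L^1$ norm is bounded uniformly in $s$, and dominated convergence finishes the proof. ∎

**Proposition 3.** *For all $\varepsilon>0$:*

*(a) $(p-1)\lambda_\varepsilon\int_0^{T_\varepsilon}h(t)\|P_t\phi\|_p^p\,dt\le1$.*

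*(b) $(p-1)\lambda_\varepsilon\|P_t\phi\|_\infty^{p-1}\int_0^th\le1$ for $t<T_\varepsilon$.*

*(c) If $T_\varepsilon<\infty$, then $(p-1)\lambda_\varepsilon\int_0^{T_\varepsilon}h(t)\|P_t\phi\|_\infty^{p-1}dt\ge1$.*

*(d) For $0<\theta<1$, we have $T_{\theta\varepsilon}\ge T_\varepsilon$ and*
$$u_{\theta\varepsilon}(t)\le(1-\theta^{p-1})^{-1/(p-1)}\,\theta\varepsilon P_tu_0\qquad\text{for }t<T_\varepsilon .$$

*Proof.* Take $\Phi(w)=w^{1-p}$. Then $\Phi\ge0$ and $\Phi'(w)u^p=-(p-1)v^p$, so Lemma 2 gives
$$(p-1)\int_0^th(s)P_{t-s}v(s)^p\,ds\le v(t).$$
Integrating in $x$ and letting $t\uparrow T_\varepsilon$ gives (a). Using Jensen's inequality $P_{t-s}v(s)^p\ge v(t)^p$ instead gives (b).

Suppose (c) fails. Then $A(t)=\big(1-(p-1)\int_0^th\|v\|_\infty^{p-1}\big)^{-1/(p-1)}$ is bounded on $[0,T_\varepsilon)$. Since $h(Av)^p\le A'v$, the function $Av$ is a bounded supersolution. This contradicts $T_\varepsilon<\infty$.

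For (d), put $K=\theta^{1-p}-1$ and $\chi(w)=(w^{1-p}+K)^{-1/(p-1)}$. Then $\chi(1)=\theta$, and $\chi'=(\chi/w)^p$ is bounded and decreasing. Lemma 2 with $\Phi=-\chi$ says that $v\chi(w)$ is a supersolution for the datum $\theta\varepsilon u_0$. Finally, $\chi\le K^{-1/(p-1)}=\theta(1-\theta^{p-1})^{-1/(p-1)}$. ∎

## 4. Proof of Theorem A

### 4.1. Part (i)

By Lemma 1, $R_{1+t}\phi\to G$ in $E$. Since $H(\infty)=\infty$, (9) gives, as $T\to\infty$,
$$\int_0^Th\|P_t\phi\|_p^p\,dt\sim aH(T),\qquad\int_0^Th\|P_t\phi\|_\infty^{p-1}dt\sim\|G\|_\infty^{p-1}H(T).$$
Thus Proposition 3(a) forces $T_\varepsilon<\infty$, and Proposition 3(c) forces $T_\varepsilon\to\infty$ as $\varepsilon\to0$. Inserting the two equivalents in (a) and (c) proves (i).

### 4.2. Part (ii) for $\rho=\infty$

Fix $r>1$. As $T\to\infty$,
$$\int_0^Th\ge(1+T/r)^\alpha\big(H(T)-H(T/r)\big)=(r^{-\alpha}+o(1))(1+T)^\alpha H(T).$$
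Let $t\uparrow T_\varepsilon$ in Proposition 3(b) and use (9). This gives $\limsup Q\le r^\alpha\|G\|_\infty^{1-p}$. Now let $r\downarrow1$ and use (i).

### 4.3. Part (ii) for $0\le\rho<\infty$

*The limit equation.* For $0<s<\sigma$ put $L(\sigma,s)=(\sigma/s)^{1/\rho}$, read as $\infty$ if $\rho=0$. Consider
$$V(\sigma)=G+\int_0^\sigma R_{L(\sigma,s)}V(s)^p\,ds. \tag{10}$$
The map $V\mapsto V^p$ is Lipschitz on bounded sets of nonnegative functions in $E$. By Lemma 1 and the contraction principle, (10) has a unique maximal nonnegative solution $V\in C([0,\sigma_*);E)$. If $\sigma_*<\infty$, then $V$ is unbounded.

Put $\Sigma_\varepsilon=\lambda_\varepsilon H(T_\varepsilon)$. We shall prove that $\Sigma_\varepsilon\to\sigma_*$, which is (ii) with $\kappa_\rho=(p-1)\sigma_*$. If $\rho=0$, then $V=mG$ with $m'=am^p$ and $m(0)=1$, so $\kappa_0=1/a$.

*Change of time.* Let $t_\varepsilon(\sigma)=\min\{t:\lambda_\varepsilon H(t)=\sigma\}$. This map pushes Lebesgue measure forward to $\lambda_\varepsilon\,dH$. For $\sigma<\Sigma_\varepsilon$ put $W_\varepsilon(\sigma)=Z(t_\varepsilon(\sigma))/(\varepsilon M)$. Then (8) becomes
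$$W_\varepsilon(\sigma)=R_{1+t_\varepsilon(\sigma)}\phi+\int_0^\sigma R_{L_\varepsilon(\sigma,s)}W_\varepsilon(s)^p\,ds,\qquad L_\varepsilon(\sigma,s)=\frac{1+t_\varepsilon(\sigma)}{1+t_\varepsilon(s)}.$$
The function $W_\varepsilon$ is unbounded in $E$ on $[0,\Sigma_\varepsilon)$. Otherwise $\int_0^{T_\varepsilon}\|Z\|_E^p\,dH$ would be finite, and (8) would bound $u$ on $[0,T_\varepsilon)$.

Fix $0<s<\sigma$. As $\varepsilon\to0$, we have $t_\varepsilon(s)\to\infty$, and $\lambda_\varepsilon H(rt_\varepsilon(s))\to r^\rho s$ for each $r>1$. This limit is less than $\sigma$ if $r<L(\sigma,s)$, and greater than $\sigma$ if $r>L(\sigma,s)$. Hence
$$L_\varepsilon(\sigma,s)\to L(\sigma,s)\in(1,\infty].$$

*Lower bound.* Fix $0<\sigma_1<\sigma_*$ and define
$$e_\varepsilon(\sigma)=\|R_{1+t_\varepsilon(\sigma)}\phi-G\|_E+\int_0^\sigma\big\|(R_{L_\varepsilon(\sigma,s)}-R_{L(\sigma,s)})V(s)^p\big\|_E\,ds .$$
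By Lemma 1 and dominated convergence, $e_\varepsilon$ is uniformly bounded on $[0,\sigma_1]$ and tends to zero at each point of $(0,\sigma_1]$.

For $\sigma\in[0,\sigma_1]\cap[0,\Sigma_\varepsilon)$ put $y(\sigma)=C_0\int_0^\sigma\|W_\varepsilon^p-V^p\|_E\,ds$. Subtracting the two equations gives
$$\|W_\varepsilon-V\|_E\le e_\varepsilon+y .$$
As long as $y\le1$, the function $W_\varepsilon$ is bounded independently of $\varepsilon$. Therefore $y'\le C(e_\varepsilon+y)$, and
$$y(\sigma)\le Ce^{C\sigma_1}\int_0^{\sigma_1}e_\varepsilon\,ds .$$
The right side tends to zero. Since $y$ is continuous, for small $\varepsilon$ it never reaches $1$, so $W_\varepsilon$ stays bounded and $\Sigma_\varepsilon>\sigma_1$. We conclude that
$$\liminf_{\varepsilon\to0}\Sigma_\varepsilon\ge\sigma_*,\qquad W_\varepsilon(\sigma)\to V(\sigma)\ \text{ in }E\quad(0<\sigma<\sigma_*). \tag{11}$$
In particular, $\sigma_*<\infty$ by part (i).

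*Upper bound.* Suppose that $\limsup\Sigma_\varepsilon>\sigma_*$. Then there are $\theta\in(0,1)$ and $\varepsilon_k\to0$ with $\Sigma_{\varepsilon_k}\ge\theta^{1-p}\sigma_*$. For $\sigma<\sigma_*$ we have
$$t_{\theta\varepsilon_k}(\sigma)=t_{\varepsilon_k}(\theta^{1-p}\sigma)<T_{\varepsilon_k}.$$
Proposition 3(d) therefore gives
$$\|W_{\theta\varepsilon_k}(\sigma)\|_E\le(1-\theta^{p-1})^{-1/(p-1)}C_0\|\phi\|_E .$$
By (11), $V$ obeys the same bound on $(0,\sigma_*)$. This contradicts $\sigma_*<\infty$ and proves (ii).

### 4.4. Part (iii)

If $h=(1+t)^{\alpha-1}$ for large $t$, then (ii) applies with $\rho=0$. If $h=e^t(1+t)^\alpha$ for large $t$, it applies with $\rho=\infty$. Changing $h$ after time $T_\varepsilon$ changes neither $T_\varepsilon$ nor $Q(\varepsilon)$.

Set $T^{(0)}=0$. At step $k\ge1$, continue $h$ beyond $T^{(k-1)}$ by the first formula if $k$ is odd, and by the second if $k$ is even. Choose $\varepsilon_k<1/k$ such that $Q(\varepsilon_k)$ is within $1/k$ of the corresponding limit and $T^{(k)}:=T_{\varepsilon_k}>T^{(k-1)}+1$. The resulting $h$ has the required property. ∎

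## 5. Proof of Theorem B

Here $H(t)=\log(1+t)$. Use the time $\tau=\log(1+t)$ and write $\mathcal R_\tau=R_{e^\tau}$. Equation (8) becomes autonomous:
$$Z(\tau)=\mathcal R_\tau Z(0)+\int_0^\tau\mathcal R_{\tau-s}Z(s)^p\,ds. \tag{12}$$
For $0\le\zeta\in E$, let $\mathcal T(\zeta)$ be the lifespan of (12) with $Z(0)=\zeta$. Thus $\mathcal T(\varepsilon u_0)=\log(1+T_\varepsilon)<\infty$. We use three properties.

- **(T1)** $\mathcal T(Z(0))=\tau+\mathcal T(Z(\tau))$, by uniqueness.
- **(T2)** $\mathcal T(\zeta)\ge c\|\zeta\|_E^{1-p}$, by Proposition 3(c), (9) and Lemma 1(a).
- **(T3)** If $\zeta\le(1-\delta)\zeta_1+\delta\zeta_2$ with $0<\delta<1$, then $\mathcal T(\zeta)\ge\min\{\mathcal T(\zeta_1),\mathcal T(\zeta_2)\}$. Indeed, a convex combination of solutions is a supersolution.

We follow the solution accurately until its mass reaches a small fixed level. We then use (T3) to compare the remaining lifespans of different solutions. No description of the solution near blow-up is needed.

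### 5.1. Exponential relaxation

After decreasing $\beta$, we may assume that $0<\beta<\beta_0$ and $\int N^\beta u_0<\infty$. Put
$$\|\psi\|_Y=\|\psi\|_\infty+\int|\psi|(1+N^\beta),\qquad\Pi=I-R_\infty .$$
Then $\phi,G\in Y$, and the projection $\Pi$ commutes with $\mathcal R_\tau$. On nonnegative functions, $\|\psi^p\|_Y\le\|\psi\|_Y^p$, and $\psi\mapsto\psi^p$ is Lipschitz on bounded subsets of $Y$.

**Lemma 4.** *There are $C,\mu>0$ such that $\|\mathcal R_\tau\psi\|_Y\le C\|\psi\|_Y$ and $\|\mathcal R_\tau\Pi\psi\|_Y\le Ce^{-\mu\tau}\|\psi\|_Y$ for all $\tau\ge0$.*

*Proof.* By (K3), scaling and Jensen's inequality, for $L>1$,
$$\int k_L(x,y)N(x)^{\beta'}dx\le C\big(1+L^{-\beta'}N(y)^{\beta'}\big),\qquad\beta'\in\{\beta,\beta_0\}. \tag{13}$$
Together with Lemma 1(a), this gives the first bound.

Since $R_L\Pi\psi=\int(k_L(\cdot,y)-G)\psi(y)\,dy$, we have
$$\|R_L\Pi\|_{Y\to Y}\le\sup_y\frac{\|k_L(\cdot,y)-G\|_Y}{1+N(y)^\beta}.$$
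For $L\ge2$ and $N(y)>A$, the quotient is at most $C(A^{-\beta}+L^{-\beta})$ by (13). On the compact set $\{N(y)\le A\}$, Lemma 1(b) gives $k_L(\cdot,y)\to G$ in $E$ uniformly as $L\to\infty$. The $\beta_0$-moments are bounded there by (13), so Hölder's inequality gives uniform convergence in $Y$.

Hence $\|R_L\Pi\|_{Y\to Y}\le1/2$ for some $L$. The identity $(R_L\Pi)^k=R_{L^k}\Pi$ and the first bound give the exponential decay. ∎

Define
$$\Xi=\int_0^\infty\mathcal R_s\Pi G^p\,ds\in Y,\qquad j(\tau)=\|\mathcal R_\tau\phi\|_p^p-a .$$
Since $\mathcal R_\tau\phi-G=\mathcal R_\tau\Pi\phi$, Lemma 4 gives $|j(\tau)|\le Ce^{-\mu\tau}$. Changing variables, we find
$$b=\int G^{p-1}\Xi\,dx,\qquad J=\int_0^\infty j(\tau)\,d\tau .$$
In particular, the integrals defining $b$ and $J$ converge absolutely.

We shall also use the implication
$$U\ge0,\quad\int U=1,\quad\|U\|_Y\le B\quad\Longrightarrow\quad\|U\|_p^p\ge c(B)>0. \tag{14}$$
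It follows from Hölder's inequality, because at least half the mass of $U$ lies in $\{N^\beta\le2B\}$.

### 5.2. The evolution up to a small fixed mass

Put $\eta=\min\{p-1,\tfrac12\}$ and
$$\Psi(\lambda)=\frac1{(p-1)a\lambda}+\frac\gamma{p-1}\log\lambda,\qquad F_\varepsilon=\mathcal T(\varepsilon u_0)-\Psi(\lambda_\varepsilon)+\frac Ja .$$
Theorem B is equivalent to the statement that $F_\varepsilon$ has a finite limit independent of $u_0$. Below, constants may depend on $\phi$, but not on $\varepsilon$, $\ell$ or $\tau$.

**Lemma 5.** *There are $\ell_1\in(0,1)$ and $C$ with the following property. For every $\ell\in(0,\ell_1]$ and all $\varepsilon\le\varepsilon_0(\ell)$, there is $0\le U_{\varepsilon,\ell}\in Y$ such that, with $\zeta_{\varepsilon,\ell}=\ell^{1/(p-1)}U_{\varepsilon,\ell}$:*

*(a) $\|U_{\varepsilon,\ell}-G-\ell\,\Xi\|_Y\le C\ell^2$;*

*(b) $\mathcal T(\zeta_{\varepsilon,\ell})\le C/\ell$;*

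*(c) $|F_\varepsilon-\mathcal T(\zeta_{\varepsilon,\ell})+\Psi(\ell)|\le C\ell^\eta$.*

*Proof.* Let $Z$ solve (12) with $Z(0)=\varepsilon u_0$. On a compact interval of existence, iteration of (12) gives $Z(\tau)\le e^{K\tau}\mathcal R_\tau Z(0)$, where $K=\sup\|Z\|_\infty^{p-1}$. So $Z$ is locally bounded in $Y$.

Put $m=\int Z$, $U=Z/m$ and $\lambda=m^{p-1}$. Integrating (12) in $x$ gives
$$(\log m)'=\lambda\|U\|_p^p,\qquad\lambda'=(p-1)\lambda^2\|U\|_p^p,\qquad\lambda(0)=\lambda_\varepsilon. \tag{15}$$
In particular $m$ and $\lambda$ increase. Applying $\Pi$ to (12) and dividing by $m(\tau)$ gives
$$U(\tau)-G=\frac{m(0)}{m(\tau)}\mathcal R_\tau\Pi\phi+\lambda(\tau)\int_0^\tau\Big(\frac{m(s)}{m(\tau)}\Big)^p\mathcal R_{\tau-s}\Pi\, U(s)^p\,ds. \tag{16}$$

*Step 1: a uniform bound.* The function
$$y(\tau)=\lambda(\tau)\int_0^\tau e^{-\mu(\tau-s)}\|U(s)\|_Y^p\,ds$$
is continuous and vanishes at $0$. By (16) and Lemma 4, $\|U\|_Y\le B(1+y)$ for some constant $B$. Choose $\ell_1\in(0,1)$ with $\ell_1(2B)^p\le\mu/2$. If $\lambda(\tau)\le\ell_1$ and $y\le1$ on $[0,\tau]$, then $y(\tau)\le1/2$. By continuity, $\|U\|_Y\le2B$ as long as $\lambda\le\ell_1$. In this range, (14)–(16) give
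$$c\lambda^2\le\lambda'\le C\lambda^2,\qquad\|U(\tau)-G\|_Y\le C\big(e^{-\mu\tau}+\lambda(\tau)\big). \tag{17}$$

Let $\lambda_\varepsilon<\ell\le\ell_1$. The solution blows up in finite time but is bounded while $\lambda\le\ell$. So there is a time $\tau_\ell<\mathcal T(\varepsilon u_0)$ with $\lambda(\tau_\ell)=\ell$. By (17), $\tau_\ell\ge c(\lambda_\varepsilon^{-1}-\ell^{-1})$. We can therefore choose $\varepsilon_0(\ell)$ so that
$$e^{-\mu\tau_\ell/2}\le\ell\qquad\text{for }\varepsilon\le\varepsilon_0(\ell). \tag{18}$$
Set $U_{\varepsilon,\ell}=U(\tau_\ell)$, so that $\zeta_{\varepsilon,\ell}=Z(\tau_\ell)$.

*Step 2: proof of (a).* Let $\tau\le\tau_\ell$ and $\lambda=\lambda(\tau)$. By (15),
$$0\le1-\frac{m(s)}{m(\tau)}\le1-\Big(\frac{m(s)}{m(\tau)}\Big)^p\le C\lambda\,(\tau-s)\qquad(0\le s\le\tau).$$
We make three successive replacements in (16), and estimate the errors in $Y$ by Lemma 4.

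1. Replacing both mass ratios by $1$ costs at most $C(\lambda\tau e^{-\mu\tau}+\lambda^2)$.
2. Replacing $U(s)^p$ by $G^p$ costs at most $C(\lambda\tau e^{-\mu\tau}+\lambda^2)$, by (17).
3. Replacing $\int_0^\tau\mathcal R_s\Pi G^p\,ds$ by $\Xi$ costs at most $C\lambda e^{-\mu\tau}$.

Since $G+\mathcal R_\tau\Pi\phi=\mathcal R_\tau\phi$, we obtain
$$\|U(\tau)-\mathcal R_\tau\phi-\lambda\Xi\|_Y\le C\big(\lambda^2+\lambda e^{-\mu\tau/2}\big). \tag{19}$$
At $\tau=\tau_\ell$, this gives (a) by (18) and Lemma 4.

*Step 3: proof of (b).* Proposition 3(a) for the datum $\zeta_{\varepsilon,\ell}$, together with (9), gives
$$(p-1)\,\ell\int_0^{\mathcal T(\zeta_{\varepsilon,\ell})}\|\mathcal R_sU_{\varepsilon,\ell}\|_p^p\,ds\le1 .$$
By Lemma 4 and (14), the integrand is bounded below by a positive constant. This proves (b).

*Step 4: proof of (c).* The function $x\mapsto x^{p-1}$ is $\eta$-Hölder on bounded subsets of $[0,\infty)$. Hence
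$$\|U\|_p^p=\|\mathcal R_\tau\phi\|_p^p+p\int(\mathcal R_\tau\phi)^{p-1}(U-\mathcal R_\tau\phi)+O\big(\|U-\mathcal R_\tau\phi\|_E^{1+\eta}\big),$$
and $\|(\mathcal R_\tau\phi)^{p-1}-G^{p-1}\|_\infty\le Ce^{-\eta\mu\tau}$. Inserting (19), we get
$$\|U\|_p^p=a+j(\tau)+pb\lambda+O\big(\lambda^{1+\eta}+\lambda e^{-\eta\mu\tau}\big).$$
By (15) and the definition of $\gamma$,
$$\frac{d}{d\tau}\Psi(\lambda)=\Big(-\frac1a+\frac{pb}{a^2}\lambda\Big)\|U\|_p^p=-1-\frac{j(\tau)}a+O\big(\lambda^{1+\eta}+\lambda e^{-\eta\mu\tau}\big).$$
Here the two terms $\pm pb\lambda/a$ have cancelled.

By (17), $\int_0^{\tau_\ell}\lambda^{1+\eta}d\tau\le C\int_0^\ell\lambda^{\eta-1}d\lambda\le C\ell^\eta$. The other error term has integral at most $C\ell$. By (18), $\int_{\tau_\ell}^\infty|j|\le C\ell^2$. Integrating over $[0,\tau_\ell]$ therefore gives
$$\tau_\ell=\Psi(\lambda_\varepsilon)-\Psi(\ell)-J/a+O(\ell^\eta).$$
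With (T1), this is (c). ∎

### 5.3. Convergence and independence of the datum

Lemma 5(b),(c) with $\ell=\ell_1$ show that $F_\varepsilon$ is bounded as $\varepsilon\to0$.

Let $\tilde u_0$ be another datum satisfying the hypothesis, possibly equal to $u_0$. Use a common $\beta$, and mark the objects associated with $\tilde u_0$ by tildes. Note that $G$, $\Xi$ and $\Psi$ do not depend on the datum. For small $\ell$ put
$$\delta=\ell^{3/2},\qquad\ell'=(1-\delta)^{p-1}\ell .$$
Let $\varepsilon\le\varepsilon_0(\ell')$ and $\tilde\varepsilon\le\tilde\varepsilon_0(\ell)$ be arbitrary. Since $\ell-\ell'=O(\ell^{5/2})$, Lemma 5(a) gives
$$\|U_{\varepsilon,\ell'}-\tilde U_{\tilde\varepsilon,\ell}\|_E\le C\ell^2 .$$
Define $\xi=\delta^{-1}\ell^{1/(p-1)}|U_{\varepsilon,\ell'}-\tilde U_{\tilde\varepsilon,\ell}|$. Then
$$\zeta_{\varepsilon,\ell'}=(1-\delta)\ell^{1/(p-1)}U_{\varepsilon,\ell'}\le(1-\delta)\tilde\zeta_{\tilde\varepsilon,\ell}+\delta\xi,\qquad\|\xi\|_E\le C\ell^{\frac1{p-1}+\frac12}.$$
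By (T2), $\mathcal T(\xi)\ge c\,\ell^{-1-(p-1)/2}$. For small $\ell$ this exceeds $\mathcal T(\tilde\zeta_{\tilde\varepsilon,\ell})$, by Lemma 5(b). So (T3) gives
$$\mathcal T(\zeta_{\varepsilon,\ell'})\ge\mathcal T(\tilde\zeta_{\tilde\varepsilon,\ell}).$$
Moreover $|\Psi(\ell')-\Psi(\ell)|\le C\delta/\ell=C\ell^{1/2}$. Lemma 5(c) now yields
$$F_\varepsilon\ge\tilde F_{\tilde\varepsilon}-C\ell^\eta .$$

Let $\varepsilon$ and $\tilde\varepsilon$ tend to zero independently, and then let $\ell\to0$. We obtain
$$\liminf_{\varepsilon\to0}F_\varepsilon\ge\limsup_{\varepsilon\to0}\tilde F_\varepsilon .$$
Taking $\tilde u_0=u_0$ shows that $F_\varepsilon$ converges. Exchanging $u_0$ and $\tilde u_0$ shows that the limit does not depend on the datum. Calling this limit $\log C_*$ and exponentiating proves Theorem B. ∎

### 5.4. The constants for the Laplacian

Let $\mathsf g_t=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Then $G^p=a\,\mathsf g_{1/p}$ with $a=(4\pi)^{-\alpha}p^{-n/2}$, and $G^{p-1}$ is a multiple of $\mathsf g_{1/(p-1)}$. Also
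$$R_L\mathsf g_{1/p}=\mathsf g_{1-(p-1)/(pL)},\qquad\int\mathsf g_s\mathsf g_t=(4\pi(s+t))^{-n/2}.$$
Normalizing by the value $a^2$ at $L=\infty$, we find
$$\int G^{p-1}R_LG^p=a^2\big(1-(1-1/p)^2L^{-1}\big)^{-n/2}.$$
Subtracting $a^2$ and integrating against $dL/L$ over $(1,\infty)$ gives (3).

For $n=p=2$ we have $a=1/(8\pi)$ and $\gamma=2\int_0^{1/4}\frac{dx}{1-x}=2\log\frac43$. Furthermore,
$$\frac Ja=\iint\phi(x)\phi(y)\int_0^\infty\Big(\frac{e^{-|x-y|^2/8t}}t-\frac1{1+t}\Big)dt\,dx\,dy .$$
By rescaling $t$, the inner integral equals an absolute constant minus $2\log|x-y|$. Fubini's theorem applies because $\phi$ is bounded and has a positive moment. This proves (4).

## 6. Proof of Theorem C

*Lower bound.* By Lemma 1(a), $P_tu_0\le C(1+t)^{-d}$ with $C=C_0\|u_0\|_E$. Let $z$ solve (5) with $\theta=1$ and $z(0)=C\varepsilon$, and put $\bar u=C^{-1}z(t)P_tu_0$. Then
$$hf(\bar u)\le h\,\bar u\,g\big((1+t)^{-d}z\big)=C^{-1}z'P_tu_0 .$$
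So $\bar u$ is a supersolution as long as $z$ exists, and $T_\varepsilon\ge T^{\rm ode}(1,C\varepsilon)$.

*Upper bound.* Fix $\vartheta\in(\theta,1)$ and a compact set $B$ with $\int_BG>\vartheta$. By Lemma 1(b) there is $L\ge2$ such that
$$\int_Bk_{L'}(x,y)\,dx\ge\vartheta\qquad\text{for all }y\in B,\ L'\ge L .$$
Put $t_k=L^k-1$ and $B_k=D_{L^k}B$. Since $\int_{B_k}\psi=\int_BS_{1+t_k}\psi$, identity (7) gives
$$\int_{B_k}P_{t_k-t_i}\psi\ge\vartheta\int_{B_i}\psi\qquad(\psi\ge0,\ i\le k). \tag{20}$$

For $t\in[t_{k-1},t_k)$ define the positive linear functional
$$\Lambda_t\psi=\int_{B_k}P_{t_k-t}\psi .$$
By (20) and $P_t1=1$, for $0\le s\le t$ and $\psi\ge0$,
$$\Lambda_tP_{t-s}\psi\ge\vartheta\Lambda_s\psi,\qquad\Lambda_t1=|B_k|\le|B|L^d(1+t)^d. \tag{21}$$
For $t<T_\varepsilon$ set
$$m(t)=\varepsilon\Lambda_0u_0+\int_0^th(s)\,\Lambda_sf(u(s))\,ds .$$
This function is positive and locally absolutely continuous. Applying $\Lambda_t$ to the integral equation and using (21), we get $\Lambda_tu(t)\ge\vartheta m(t)$.

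Since $g$ is nonnegative and nondecreasing, $f(\xi)\ge(\xi-\xi_0)g(\xi_0)$ for all $\xi\ge0$ and $\xi_0>0$. Take
$$\xi_0=c_1m(t)(1+t)^{-d},\qquad c_1=\frac{\vartheta-\theta}{|B|L^d}.$$
Then, by (21),
$$\Lambda_tf(u(t))\ge\big(\vartheta m-\xi_0\Lambda_t1\big)g(\xi_0)\ge\theta\,m\,g(\xi_0).$$
Thus $z=c_1m$ is finite on $[0,T_\varepsilon)$ and satisfies
$$z'\ge\theta h\,z\,g\big((1+t)^{-d}z\big)\ \text{ a.e.},\qquad z(0)=c_\theta\varepsilon,\qquad c_\theta=c_1\Lambda_0u_0>0. \tag{22}$$
The right side of (5) is locally Lipschitz in $z$, with a locally integrable Lipschitz constant. By scalar comparison, the solution of (5) starting at $c_\theta\varepsilon$ stays below $z$. Hence $T^{\rm ode}(\theta,c_\theta\varepsilon)\ge T_\varepsilon$.

*Proof of (6).* If $f(s)/s^r$ is nondecreasing, then $g(As)\ge A^{r-1}g(s)$ for $A\ge1$. Take $\theta=1/2$ in (22), put $\tilde z=2^{-1/(r-1)}z$, and write $\tilde z(0)=c\varepsilon$. Then
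$$\tilde z'\ge h\,\tilde z\,g\big((1+t)^{-d}\tilde z\big),$$
and comparison gives the first inequality in (6). The function $A=\tilde z/(c\varepsilon)\ge1$ satisfies $A(0)=1$ and
$$A'\ge h\,A^r g\big(c\varepsilon(1+t)^{-d}\big).$$
Dividing by $A^r$ and integrating over $[0,T_\varepsilon)$ gives the second. ∎
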